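\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}

\title{Addition, divisibility and Egyptian fractions\\ over finitely generated rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a finitely generated integral domain. We prove that multiplication is positive-existentially definable, with parameters, in $(R,0,1,+,\mid)$ if and only if there is an $n$ such that every element of $R$ is a sum of at most $n$ fractions $1/a$ with $a\in R\setminus\{0\}$. In Krull dimension one this condition means that $R^\times$ is infinite, and we recover the theorems of Lipshitz and Mart\'inez-Ranero. In dimension two an infinite unit group is neither necessary nor sufficient. We also prove that systems of linear equations and divisibilities over a finitely generated commutative ring are decidable exactly when the ring has dimension at most one and finitely many units.
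\end{abstract}

\section{Introduction}\label{sec:intro}

Hilbert's tenth problem over $\Z$ is unsolvable, but it becomes solvable when multiplication is weakened to divisibility. This is the theorem of Bel'tyukov \cite{B76} and Lipshitz \cite{L78}. For a commutative ring $R$, let us call \emph{divisibility problem over $R$} the problem of deciding whether a system
\begin{equation}\label{eq:system}
f_1(\bx)=\dots=f_k(\bx)=0,\qquad g_1(\bx)\mid g'_1(\bx),\ \dots,\ g_l(\bx)\mid g'_l(\bx),
\end{equation}
whose polynomials have degree at most one and coefficients in $R$, is solvable in $R$. If multiplication can be defined by a finite disjunction of such systems, with auxiliary unknowns, then this problem is equivalent to Hilbert's tenth problem over $R$. The latter is now known to be unsolvable for every infinite finitely generated ring \cite{KP24,ABHS25,Eis03}.

Lipshitz \cite{L77,L78b} gave such a definition of multiplication for each ring of integers with infinitely many units, whereas the problem is decidable for imaginary quadratic rings of integers \cite{L78}. After joint work with Cerda-Romero and with Hormaz\'abal on special cases, Mart\'inez-Ranero \cite{MR26} recently proved that, in a ring of $S$-integers of a number field, multiplication is positive-existentially definable from addition and divisibility exactly when the unit group is infinite. For global function fields of odd characteristic and finite $S$ with $\#S\geq2$, a definition was found by Mart\'inez-Ranero, Utreras and Vidaux \cite{MUV}, in a language that includes multiplication by a transcendental element. Pheidas showed that the divisibility problem is decidable over $\F_q[t]$ \cite{Phe85} and undecidable over polynomial rings in two variables over a domain \cite{Phe04}.

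Here we consider all finitely generated domains, of any dimension and characteristic. In this generality the unit group no longer governs definability, and its role passes to Egyptian fractions. A \emph{unit fraction} of a domain $R$ is an element $1/a$ of its fraction field with $a\in R\setminus\{0\}$. Following Guerrieri, Loper and Oman \cite{GLO}, one calls $R$ \emph{Egyptian} if each of its elements is a sum of unit fractions; see also \cite{Eps,EG}. We call $R$ \emph{boundedly Egyptian} if the number of summands can be bounded independently of the element. For example, $\Z$ is Egyptian but not boundedly so.

\begin{theorem}\label{thm:main}
For a finitely generated integral domain $R$, the following are equivalent.
\begin{enumerate}
\item[(i)] Multiplication is positive-existentially definable, with parameters, in $(R,0,1,+,\mid)$.
\item[(ii)] Multiplication is existentially definable in the expansion of this structure by all the maps $x\mapsto ax$, $a\in R$.
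\item[(iii)] $R$ is boundedly Egyptian.
\end{enumerate}
If these conditions hold and $R$ lies in a number field, then no parameters are needed in {\rm(i)}.
\end{theorem}

In small dimension we can make condition (iii) explicit.

\begin{theorem}\label{thm:small}
Let $R=\Z[x_1,\dots,x_r]$ be a finitely generated integral domain.
\begin{enumerate}
\item[(a)] If $\dim R=1$, then the conditions of Theorem~\ref{thm:main} hold if and only if $R^\times$ is infinite.
\item[(b)] If $\dim R=2$ and $R$ has positive characteristic, then they hold if and only if each $x_i$ is a sum of unit fractions, that is, if and only if $R$ is Egyptian.
\end{enumerate}
\end{theorem}

Together with the last assertion of Theorem~\ref{thm:main}, part (a) contains the main theorem of \cite{MR26}. It also covers nonmaximal orders and function fields of every characteristic. By part (b), multiplication is definable in $\F_p[s^{\pm1},t^{\pm1}]$, and even in a two-dimensional domain with unit group $\F_p^\times$. In contrast, it is not definable in $\Z[1/2][t]$, or in any other finitely generated polynomial ring over a domain (Examples~\ref{ex:poly} and~\ref{ex:cluster}). Outside the range of Theorem~\ref{thm:small}, condition (iii) can be hard to test. We do not know whether it holds for $\Z[t^{\pm1}]$ or for Laurent polynomials in three variables over $\F_p$. For the decision problem, however, we obtain an explicit answer in all cases, and zero divisors are allowed.

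\begin{theorem}\label{thm:dec}
The divisibility problem over a finitely generated commutative ring $R$ is decidable if and only if $\dim R\leq1$ and $R^\times$ is finite.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. The arguments of \cite{L77,MUV,MR26} define multiplication first on units, and then use the fact that every nonzero element divides $\varepsilon-1$ for some unit $\varepsilon\neq1$. This depends on the finiteness of the proper quotients of the ring. Instead of writing down a formula, we study additive maps $\phi$ between ultrapowers of $R$ which preserve divisibility. A height estimate modelled on those of \cite{MR26} shows that if $\phi(ay)\neq\phi(a)\phi(y)$ for a single $y$, then $\phi(ay)$ is infinitely larger than $\phi(y)$ for all large $y$. This cannot happen when $a$ is a sum of unit fractions, since for suitable $y$ the element $ay$ is then a sum of divisors of $y$. No theorem on unit equations is needed. Conversely, if (iii) fails, then an ultrapower of $R$ carries a nonnegative degree function. Ordering by degree puts a supposed definition of squaring into Lipshitz's increasing form, and we deform one of its solutions off the parabola.

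Section~\ref{sec:heights} contains the height estimate. We apply it to the maps $\phi$ in Section~\ref{sec:maps} and obtain definability in Section~\ref{sec:def}. Sections~\ref{sec:lg} and~\ref{sec:nondef} prove the converse. Theorems~\ref{thm:small} and~\ref{thm:dec} are proved in Sections~\ref{sec:small} and~\ref{sec:dec}.

\emph{Notation.} Rings are commutative with $1$, finite generation is over $\Z$, and $\dim$ is Krull dimension. We write $a\mid b$ for $b\in aR$, so the equation $b=0$ can be written $0\mid b$. Positive-existential formulas use only $\wedge$, $\vee$ and $\exists$, while existential formulas may also negate atomic formulas. Except in Section~\ref{sec:dec}, $R$ is a finitely generated domain with fraction field $K$, and
\[
R_0:=\Z\ \text{ if $K$ is a number field},\qquad R_0:=R\ \text{ otherwise}.
\]
We write $E_n=E_n(R)\subseteq K$ for the set of sums of at most $n$ unit fractions, repetitions and the empty sum being allowed. Clearly
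\begin{equation}\label{eq:E}
E_m\pm E_n\subseteq E_{m+n},\qquad E_mE_n\subseteq E_{mn},\qquad a^{-1}E_n\subseteq E_n\quad(a\in R\setminus\{0\}).
\end{equation}
In particular, every divisor of a nonzero element of $R\cap E_n$ lies in $E_n$.

\section{Heights and divisibility}\label{sec:heights}

In this section and the next, $R$ is infinite. We show here that a nonzero common multiple of many translates of $x$ has much larger height than $x$. The comparison of the height with the norm away from $S$, and the device of discarding one translate for each place, are taken from \cite[Section~4]{MR26}.

We use a family of absolute values $|\cdot|_v$ on $K$, with weights $d_v>0$, such that each $a\in K^\times$ satisfies $|a|_v=1$ for almost all $v$ and $\sum_vd_v\log|a|_v=0$. For a number field we take the usual places. Otherwise $K$ is the function field of a normal projective variety of positive dimension over its prime field. In that case $v$ runs over the prime divisors of the variety, $|a|_v=e^{-\operatorname{ord}_va}$, and $d_v$ is the degree of $v$; see \cite[Section~1.4]{BG}. The height $h(a):=\sum_vd_v\log\max\{1,|a|_v\}$ satisfies
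\begin{equation}\label{eq:height}
h(a\pm b)\leq h(a)+h(b)+c_0,\qquad h(ab)\leq h(a)+h(b)
\end{equation}
for a constant $c_0\geq0$, and $h(a^r)=|r|h(a)$ for $a\neq0$ and $r\in\Z$. There is $\theta\in R_0$ with $h(\theta)>0$: take $\theta=2$ in the first case, and any element transcendental over the prime field in the second.

Since $R$ is finitely generated, there is a finite nonempty set $S$ of places such that $|a|_v\leq1$ for all $a\in R$ and $v\notin S$. For $a\in R\setminus\{0\}$ put $\nu(a):=\sum_{v\in S}d_v\log|a|_v$. Then $\nu(ab)=\nu(a)+\nu(b)$, and $0\leq\nu(a)\leq h(a)$ by the product formula.

\begin{lemma}\label{lem:gap}
For each integer $C\geq1$ there is a finite set $J\subseteq R_0$ with the following property. If $x\in R$, and $w\in R\setminus\{0\}$ is divisible by every nonzero element of $x+J$, then
\[
h(w)\geq C\,(h(x)+1).
\]
\end{lemma}

\begin{proof}
Fix $J_0\subseteq R_0$ with $C+1+\#S$ elements, and suppose that $w\neq0$ is divisible by the nonzero elements of $x+J_0$. For each $v\in S$ choose $j_v\in J_0$ minimizing $|x+j_v|_v$. For $j\in J_0\setminus\{j_v\}$ we have
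\[
0<|j-j_v|_v\leq2|x+j|_v\qquad\text{and}\qquad |x|_v\leq|x+j|_v+|j|_v .
\]
Hence $|x+j|_v\geq c\max\{1,|x|_v\}$, where $c>0$ depends only on $J_0$ and $S$. Choose a set $J'$ of $C+1$ elements of $J_0$ containing none of the $j_v$. For $j\in J'$ we obtain $x+j\neq0$ and $\nu(x+j)\geq h(x)+\sum_{v\in S}d_v\log c$.

Let $e$ be the product of all $j-j'$ with $j\neq j'$ in $J_0$. The identity
\[
\frac{w}{\prod_{j\in J'}(x+j)}=\sum_{j\in J'}\frac{w}{x+j}\prod_{j'\in J'\setminus\{j\}}\frac1{j'-j}
\]
shows that $\prod_{j\in J'}(x+j)$ divides $ew$. Applying $\nu$, we find
\begin{equation}\label{eq:gap0}
h(w)\geq(C+1)h(x)-c_1,
\end{equation}
with $c_1$ independent of $x$ and $w$.

Now choose $r\geq1$ with $rh(\theta)\geq2(C+c_1)+c_0$, and let $J:=J_0\cup(\theta^r+J_0)$. By~\eqref{eq:height}, the number $H:=\max\{h(x),h(x+\theta^r)\}$ is at least $C+c_1$. Under the hypothesis of the lemma, \eqref{eq:gap0} applies to both $x$ and $x+\theta^r$. Thus $h(w)\geq(C+1)H-c_1\geq C(h(x)+1)$.
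\end{proof}

\section{Additive maps preserving divisibility}\label{sec:maps}

We first translate definability into a statement about maps, and then prove the proposition on which the positive half of Theorem~\ref{thm:main} rests.

\begin{definition}
Let $R_1$ and $R_2$ be ultrapowers of $R$. A \emph{divisibility map} is an additive map $\phi\colon R_1\to R_2$ which is the identity on $R_0$ and satisfies $\phi(y)\mid\phi(xy)$ for all $x,y\in R_1$.
\end{definition}

The following is a case of the classical homomorphism preservation theorem. We use compactness in the form that a set of first-order conditions which is finitely satisfiable in $R$ is satisfiable in an ultrapower of $R$.

\begin{lemma}\label{lem:pres}
If every divisibility map is multiplicative, then multiplication is positive-existentially definable in $(R,0,1,+,\mid)$ with parameters from $R_0$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of positive-existential formulas $\psi(x,y,z)$, with parameters from $R_0$, which imply $z=xy$ in $R$. It is closed under disjunction. If no member of $\Psi$ defines multiplication, then some ultrapower $R_1$ contains elements $a,b$ such that $(a,b,ab)$ satisfies no member of $\Psi$. Consider the following conditions on unknowns $u_c$, $c\in R_1$:
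\[
u_c+u_{c'}=u_{c+c'},\qquad u_c\mid u_{cc'},\qquad u_j=j\ \ (j\in R_0),\qquad u_{ab}\neq u_au_b .
\]
Suppose that some finite set of them has no solution in $R$. Take the conjunction of its positive conditions with $x=u_a$, $y=u_b$ and $z=u_{ab}$, and quantify the $u_c$ existentially. This gives a member of $\Psi$ satisfied by $(a,b,ab)$, which is impossible. Hence all the conditions have a common solution in an ultrapower $R_2$, and $c\mapsto u_c$ is a divisibility map which is not multiplicative.
\end{proof}

The kernel of a divisibility map $\phi$ is a proper ideal of $R_1$. We put
\[
\Delta(x,y):=\phi(xy)-\phi(x)\phi(y),\qquad B:=\{a\in R_1\colon\Delta(a,y)=0\text{ for all }y\in R_1\}.
\]
Note that $\Delta$ is additive in each variable and that $\phi(y)\mid\Delta(x,y)$.

\begin{proposition}\label{prop:rigid}
Let $\phi\colon R_1\to R_2$ be a divisibility map, and let $A$ be a subring of $R_1$ such that $\Delta(a,j)=0$ for all $a\in A$ and $j\in R_0$.
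\begin{enumerate}
\item[(i)] The ideal $A\cap\ker\phi$ of $A$ is prime.
\item[(ii)] If $a\in A$ and $a=1/a_1+\dots+1/a_n$ with $a_i\in A\setminus\ker\phi$, then $a\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A\subseteq B$, then $\phi|_A$ is a ring homomorphism into a domain, and both statements are clear. Assume therefore that $A\not\subseteq B$.

The height extends to $R_2$, with values in the corresponding ultrapower of $\mathbb{R}$. By \L o\'s's theorem, \eqref{eq:height} and each instance of Lemma~\ref{lem:gap} remain valid there. For $y\in R_1$ set $\|y\|:=1+h(\phi(y))$. Write $y\preceq z$ if $\|y\|\leq C\|z\|$ for some ordinary integer $C$, and $y\prec z$ if $z\preceq y$ fails. Then $\preceq$ is a total preorder. By~\eqref{eq:height}, if $y\preceq z$ and $y'\preceq z$, then $y\pm y'\preceq z$. We say that a property holds \emph{for large $y$} if, for some $c\in R_1$, it holds whenever $y\succeq c$.

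Let $a\in A$ and $y\in R_1$. For every $j\in R_0$, the element $\phi(y)+j=\phi(y+j)$ divides $\Delta(a,y+j)=\Delta(a,y)$. So Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:lower}
\Delta(a,y)\neq0\quad\Longrightarrow\quad h(\Delta(a,y))\geq C\|y\|\ \text{ for every integer }C\geq1 .
\end{equation}
On the other hand, \eqref{eq:height} gives
\begin{equation}\label{eq:upper}
h(\Delta(a,y))\leq\|ay\|+\|a\|+\|y\|+c_0 .
\end{equation}

\medskip\noindent
\textbf{Claim A.} If $a\in A\setminus B$, then $y\prec ay$ for large $y$.

\noindent\emph{Proof of Claim A.} Choose $y_0$ with $\Delta(a,y_0)\neq0$, and let $c$ be a $\preceq$-largest element among $a$, $y_0$ and $ay_0$. By~\eqref{eq:upper}, $h(\Delta(a,y_0))\leq(3+c_0)\|c\|$. By~\eqref{eq:lower}, every $y'$ with $\Delta(a,y')=\Delta(a,y_0)$ therefore satisfies $y'\prec c$. If $\Delta(a,y)=0$, this applies to both $y_0$ and $y+y_0$, so $y\prec c$. Consequently, for $y\succeq c$ we have $\Delta(a,y)\neq0$ and $a\preceq y$. Comparing~\eqref{eq:lower} with~\eqref{eq:upper} now gives $y\prec ay$. \hfill$\square$

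\medskip\noindent
\textbf{Claim B.} If $a\in A\setminus\ker\phi$, then $y\preceq ay$ for large $y$.

\noindent\emph{Proof of Claim B.} By Claim A we may assume that $a\in B$. Then $\phi(y)=\phi(ay)/\phi(a)$, so $\|y\|\leq\|ay\|+\|a\|$. Since $A\not\subseteq B$, Claim A shows that $\preceq$ has no largest element. Hence $a\prec y$ for large $y$, and for such $y$ we get $y\preceq ay$. \hfill$\square$

\medskip
Let $a,a'\in A\setminus\ker\phi$. For large $y$ we have $0\prec y\preceq a'y\preceq aa'y$. Thus $\phi(aa'y)\neq0$, and so $\phi(aa')\neq0$. This proves (i).

For (ii), put $m:=a_1\cdots a_n$ and $m_i:=m/a_i$. By (i), these elements lie outside $\ker\phi$. For large $y$, Claim B gives $y\preceq my$ and $y\preceq m_iy\preceq a_im_iy=my$. Hence
\[
a\,(my)=m_1y+\dots+m_ny\preceq my .
\]
Since $my\succeq y$ and $y$ is arbitrarily large, Claim A forces $a\in B$.
\end{proof}

\section{Definability of multiplication}\label{sec:def}

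To apply Proposition~\ref{prop:rigid} (ii) to all of $R_1$, we need $\phi$ to be injective. This takes the place of the definition of $x\neq0$ in the earlier papers. Because the kernel is prime, we can use the two-prime argument familiar from the language of rings, in the form given by Moret-Bailly \cite[Lemme~3.2]{MB}.

\begin{lemma}\label{lem:inj}
Every $R_0$-linear divisibility map $\phi\colon R_1\to R_2$ is injective.
\end{lemma}

\begin{proof}
We argue by induction on $\dim R$, allowing $R$ to be finite. If $\dim R=0$, then $R_1=R$ is a finite field and $\phi$ is the identity. Let $\dim R\geq1$. By linearity, Proposition~\ref{prop:rigid} applies with $A=R_1$, so $\ker\phi$ is prime. It is enough to show that each nonzero $x\in R_1$ divides a product of two elements outside $\ker\phi$.

Suppose that $K$ is a number field, and choose distinct rational primes $p_1,p_2$ which are not units of $R$. A nonzero element of $R$ divides a nonzero integer, which we can write as $N_1N_2$ with $p_i\nmid N_i$. It therefore divides a product $(1+p_1u_1)(1+p_2u_2)$ with $u_i\in R$. By \L o\'s's theorem the same holds in $R_1$, and $\phi(1+p_iu_i)=1+p_i\phi(u_i)\neq0$.

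Otherwise $\phi$ is $R$-linear. Every maximal ideal of $R$ contains a prime of height one, and the maximal ideals have intersection zero. So $R$ has two distinct primes $\pp_1,\pp_2$ of height one. The induced map $R_1/\pp_iR_1\to R_2/\pp_iR_2$ is an $R/\pp_i$-linear divisibility map between ultrapowers of $R/\pp_i$. By induction, $\ker\phi\subseteq\pp_iR_1$. For $x\in R\setminus\{0\}$, no prime containing $x$ is contained in $\pp_1\cap\pp_2$. Hence $xR$ meets the multiplicative set $(R\setminus\pp_1)(R\setminus\pp_2)$. As the $\pp_i$ are finitely generated, \L o\'s's theorem shows that each nonzero $x\in R_1$ divides a product $x_1x_2$ with $x_i\notin\pp_iR_1$.
\end{proof}

\begin{theorem}\label{thm:pos}
If $R$ is boundedly Egyptian, then multiplication is positive-existentially definable in $(R,0,1,+,\mid)$ with parameters from $R_0$.
\end{theorem}

\begin{proof}
If $R$ is finite, we list the multiplication table. Let $R$ be infinite, and let $\phi\colon R_1\to R_2$ be a divisibility map. We claim that $\phi$ is $R_0$-linear. If $R_0=\Z$, this follows from additivity. If $R_0=R$, then $\phi$ is the identity on $R$, so Proposition~\ref{prop:rigid} (ii) applies with $A=R$. It gives $R\subseteq B$, which is the claim.

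By Lemma~\ref{lem:inj}, $\phi$ is injective. Choose $n$ with $R\subseteq E_n(R)$. This is a first-order property of the ring $R$, so $R_1\subseteq E_n(R_1)$. Proposition~\ref{prop:rigid} (ii), now with $A=R_1$, gives $B=R_1$. Thus $\phi$ is multiplicative, and we conclude by Lemma~\ref{lem:pres}.
\end{proof}

\begin{rmk}
Parameters cannot always be avoided. For $R=\F_8[t^{\pm1}]$, compose evaluation at $t=1$ with an additive bijection of $\F_8$ which fixes $1$ and is not multiplicative. The result is an endomorphism of $(R,0,1,+,\mid)$ which does not preserve multiplication.
\end{rmk}

\section{A local--global principle for increasing systems}\label{sec:lg}

The notion of an increasing system and its local--global principle over $\Z$ are due to Lipshitz \cite{L78}; see \cite{LOW,DHMP} for later accounts. We need the principle both over polynomial rings and over rings of $S$-integers, so we adapt his argument to Dedekind domains.

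Let $F$ be a field, and let $V$ be the space of polynomials of degree at most one in $X_1,\dots,X_n$ over $F$. The \emph{level} of a nonzero $g\in V$ is the largest $k$ such that $X_k$ occurs in $g$, where $X_0:=1$. The coefficient of this $X_k$ is the leading coefficient, and $g$ is \emph{monic} if it equals $1$.

\begin{definition}
A \emph{system} is a finite set $\Sigma$ of pairs $(f,f')$ of nonzero elements of $V$. For $g\in V\setminus\{0\}$, let $M(g)$ be the smallest subspace of $V$ which contains $g$, and which contains $f'$ whenever it contains $f$ and $(f,f')\in\Sigma$. The system is \emph{increasing} if, for every $g\neq0$, all elements of $M(g)\setminus Fg$ have higher level than $g$.
\end{definition}

To a system we attach a finite set $G$ of monic polynomials. Start with $1,X_1,\dots,X_n$ and the monic scalar multiples of the polynomials occurring in $\Sigma$. Then, for $k=n,\dots,1$ in turn, adjoin the monic scalar multiples of all differences of distinct elements of level $k$. Any two distinct $g,g'\in G$ of the same level then satisfy
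\begin{equation}\label{eq:diff}
g-g'=c\,g''\qquad\text{with $c\in F^\times$ and $g''\in G$ of lower level.}
\end{equation}
Let $\mathcal C$ consist of these constants $c$ and the leading coefficients of the polynomials occurring in $\Sigma$. Let $G_k$ be the set of elements of $G$ of level at most $k$.

\begin{proposition}\label{prop:lg}
Let $\Sigma$ be increasing, and let $A$ be a Dedekind domain, not a field, whose fraction field $L$ contains $F$. Let $T$ be a finite set of maximal ideals such that every maximal ideal $\qq\notin T$ satisfies $\#(A/\qq)>\#G$ and $v_\qq(c)=0$ for all $c\in\mathcal C$. For each $\qq\in T$ let $U_\qq\subseteq L^n$ be nonempty and $\qq$-adically open. Then there is $\xi\in L^n$, lying in every $U_\qq$, at which no element of $G$ vanishes and such that
\[
v_\qq(f(\xi))\leq v_\qq(f'(\xi))\qquad\text{for all $(f,f')\in\Sigma$ and $\qq\notin T$.}
\]
\end{proposition}

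\begin{proof}
We may assume that each $U_\qq$ is a product of open subsets of $L$. We choose $\xi_1,\dots,\xi_n$ in turn, so that after step $k$ no element of $G_k$ vanishes at $\xi$ and the following holds. For every $\qq\notin T$ there are $g_\qq\in G_k$ and $m_\qq\geq0$ such that, for all $g\in G_k$,
\begin{equation}\label{eq:inv}
v_\qq(g(\xi))=\begin{cases}m_\qq&\text{if }g\in M(g_\qq),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $k=0$ take $g_\qq=1$ and $m_\qq=0$.

Suppose that step $k-1$ is complete. The set $T'$ of those $\qq\notin T$ with $m_\qq>0$ is finite. For $g\in G$ of level $k$ write $g(\xi)=\xi_k+a_g$, where $a_g$ is already determined. By~\eqref{eq:diff} with $g'=X_k$, each $a_g$ is integral outside $T$. At each $\qq\in T'$ we impose a nonempty open condition on $\xi_k$ which keeps~\eqref{eq:inv} true with the same $g_\qq$ and $m_\qq$.
\begin{itemize}
\item Suppose that $M(g_\qq)$ contains no element of $G$ of level $k$. We require all the $\xi_k+a_g$ to be units at $\qq$. This is possible because $\#(A/\qq)>\#G$.
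\item Suppose that $M(g_\qq)$ contains such an element $g_0$. For any other $g\in G$ of level $k$, write $g-g_0=cg''$ as in~\eqref{eq:diff}. Then $g\in M(g_\qq)$ if and only if $g''\in M(g_\qq)$. So $v_\qq(a_g-a_{g_0})$ is $m_\qq$ if $g\in M(g_\qq)$, and $0$ otherwise. We require $\xi_k=-a_{g_0}+\pi^{m_\qq}u$, where $\pi$ is a fixed uniformizer at $\qq$ and $u$ is integral at $\qq$. Then~\eqref{eq:inv} holds for $g\notin M(g_\qq)$. It holds for the remaining $g$ once we exclude at most $\#G$ residue classes for $u$.
\end{itemize}
By the approximation theorem for Dedekind domains, infinitely many $\xi_k\in L$ satisfy these conditions, lie in the $k$th factor of every $U_\qq$, and are integral outside $T\cup T'$. We choose one different from all the $-a_g$.

For $\qq\notin T\cup T'$, the elements $\xi_k+a_g$ are integral at $\qq$ and their differences are units at $\qq$. So at most one of them has positive valuation. If none has, we keep $m_\qq=0$. If $g(\xi)$ has, we reset $g_\qq:=g$ and $m_\qq:=v_\qq(g(\xi))$. Then~\eqref{eq:inv} holds, since $\Sigma$ is increasing and so $M(g)\cap G_k=\{g\}$. This completes step $k$.

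Finally, let $(f,f')\in\Sigma$ and $\qq\notin T$. By~\eqref{eq:inv}, $f(\xi)$ and $f'(\xi)$ are integral at $\qq$. If $v_\qq(f(\xi))>0$, then $f\in M(g_\qq)$. Hence $f'\in M(g_\qq)$, and both valuations equal $m_\qq$.
\end{proof}

\section{Failure of definability}\label{sec:nondef}

We can now prove the converse of Theorem~\ref{thm:pos}, for the larger language and with negations allowed. Proposition~\ref{prop:lg} will give a polynomial family of solutions through a suitably chosen solution.

\begin{theorem}\label{thm:neg}
If $R$ is not boundedly Egyptian, then squaring is not existentially definable in the expansion of $(R,0,1,+,\mid)$ by the maps $x\mapsto ax$, $a\in R$.
\end{theorem}

\begin{proof}
The ring $R$ is not a field, so it is infinite. Let $R_1$ be its ultrapower with respect to a nonprincipal ultrafilter on the positive integers, and let $K_1$ be the fraction field of $R_1$.

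\medskip\noindent
\textbf{Claim A.} There are $x\in R_1$ and a Krull valuation $v$ of $K_1$ such that $\deg:=-v$ is nonnegative on $R_1\setminus\{0\}$, zero on $R\setminus\{0\}$, and positive at $x$.

\noindent\emph{Proof of Claim A.} Enumerate $R\setminus\{0\}$ as $c_1,c_2,\dots$, choose $u_n\in R\setminus E_n(R)$, and put $x_n:=c_1\cdots c_nu_n$. By~\eqref{eq:E}, $x_n\notin c_iE_n(R)$ for $i\leq n$. By \L o\'s's theorem, the class $x$ of $(x_n)$ does not belong to
\[
E:=\bigcup_{i,n\geq1}c_iE_n(R_1).
\]
For nonzero $c,c'\in R$ we have $cE_n(R_1)\subseteq cc'E_n(R_1)$. So the union is directed, and by~\eqref{eq:E} it is a subring of $K_1$. It contains $R$ and every unit fraction of $R_1$, and $1/x$ is a nonunit of $E$. By Chevalley's extension theorem, some valuation ring of $K_1$ contains $E$ and has $1/x$ in its maximal ideal. Its valuation is as required. \hfill$\square$

\medskip
The elements of $R_1$ of degree $0$, together with $0$, form a subring containing $R$. Let $F$ be the fraction field of this subring, and let $R':=FR_1$ be the corresponding localization of $R_1$. Then
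\begin{equation}\label{eq:deg}
\deg a=0\ \text{ for }a\in F^\times,\qquad\deg a>0\ \text{ for }a\in R'\setminus F .
\end{equation}

Suppose that an existential formula defines squaring in $R$, and hence in $R_1$. Passing to one of its disjuncts, we obtain a finite list $\Phi$ of conditions $g\mid g'$ and $g\nmid g'$, with $g,g'$ linear polynomials over $R$, which has two properties. It has a solution $\bw=(x,x^2,w_3,\dots,w_r)$ in $R_1$, and in each of its solutions in $R_1$ the second coordinate is the square of the first.

Let $W\subseteq R'$ be the $F$-span of $1$ and the coordinates of $\bw$. The subspaces $\{w\in W\colon\deg w\leq\gamma\}$ form a finite chain, whose smallest nonzero member is $F$. Choose a basis $e_0=1,e_1,\dots,e_n$ of $W$ such that each member of the chain is spanned by an initial segment. Identify $W$ with the space $V$ of Section~\ref{sec:lg} by $e_i\leftrightarrow X_i$. Let $\Sigma$ consist of the pairs $(1,e_i)$, and of the pairs $(g(\bw),g'(\bw))$ for which $g\mid g'$ is in $\Phi$ and $g'(\bw)\neq0$.

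\medskip\noindent
\textbf{Claim B.} The system $\Sigma$ is increasing.

\noindent\emph{Proof of Claim B.} Each $(f,f')\in\Sigma$ satisfies $f'\in fR'$. Hence $M(w)\subseteq wR'$ for every nonzero $w\in W$. Let $w'\in M(w)$ be nonzero, of level at most that of $w$. By the choice of basis, $\deg w'\leq\deg w$. Thus $w'/w$ is an element of $R'$ of degree at most $0$, and it lies in $F$ by~\eqref{eq:deg}. \hfill$\square$

\medskip
Let $\tau$ be an indeterminate. For $\xi\in K_1(\tau)^n$, let $\lambda_\xi\colon W\to K_1(\tau)$ be the $F$-linear map with $1\mapsto1$ and $e_i\mapsto\xi_i$. Since $x\notin F$, the expression $\lambda_\xi(x^2)-\lambda_\xi(x)^2$ is a polynomial of degree exactly two in $\xi$. Therefore the $\tau$-adically open set
\[
U:=\{\xi\colon v_\tau(\xi_i-e_i)>0\text{ for all }i,\ \ \lambda_\xi(x^2)\neq\lambda_\xi(x)^2\}
\]
is nonempty. We apply Proposition~\ref{prop:lg} with $A=K_1[\tau]$, $T=\{(\tau)\}$ and this set $U$. This is legitimate because $\mathcal C\subseteq K_1^\times$ and all residue fields are infinite. Let $\xi$ be the resulting point, and write $\lambda=\lambda_\xi$.

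The pairs $(1,e_i)$ and the condition $\xi\in U$ ensure that, for each $w\in W$, $\lambda(w)$ is a polynomial in $\tau$ with constant term $w$. Let $\bw(\tau)$ be obtained by applying $\lambda$ to the coordinates of $\bw$. Since $R\subseteq F$, we have $g(\bw(\tau))=\lambda(g(\bw))$ for every linear polynomial $g$ over $R$. It follows that for each condition $g\mid g'$ in $\Phi$,
\[
g'(\bw(\tau))=Q(\tau)\,g(\bw(\tau))\qquad\text{for some $Q\in K_1[\tau]$ with $Q(0)\in R_1$.}
\]
Indeed, if $g'(\bw)=0$ we take $Q=0$. Otherwise the quotient is integral away from $(\tau)$ by Proposition~\ref{prop:lg}, and at $\tau=0$ it takes the value $g'(\bw)/g(\bw)\in R_1$.

We turn to the negated conditions. As $R$ is a noetherian domain and not a field, Krull's intersection theorem shows that $a\nmid b$ implies $b\notin aR+\delta R$ for some $\delta\neq0$. The same is then true in $R_1$. So there is $\delta_0\in R_1\setminus\{0\}$ such that every tuple congruent to $\bw$ modulo $\delta_0$ satisfies the negated conditions of $\Phi$.

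Let $\delta_1\in R_1\setminus\{0\}$ be a common denominator for the coefficients of $\bw(\tau)$ and of all the $Q$. For each $\rho\in\delta_0\delta_1R_1$, the tuple $\bw(\rho)$ and the elements $Q(\rho)$ lie in $R_1$, and $\bw(\rho)\equiv\bw\pmod{\delta_0}$. Hence $\bw(\rho)$ is a solution of $\Phi$. The nonzero polynomial $\lambda(x^2)-\lambda(x)^2$ therefore vanishes on the infinite set $\delta_0\delta_1R_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (i) implies (ii). Theorem~\ref{thm:neg} shows that (ii) implies (iii), and Theorem~\ref{thm:pos} that (iii) implies (i). If $K$ is a number field, the parameters lie in $R_0=\Z$ and can be eliminated using $0$, $1$ and $+$.
\end{proof}

\section{Sums of unit fractions in dimensions one and two}\label{sec:small}

By~\eqref{eq:E}, to show that $R\subseteq E_n$ it suffices to find, for each nonzero $x\in R$, a nonzero multiple of $x$ in $E_n$. In both parts of Theorem~\ref{thm:small} this multiple comes from the pigeonhole principle. For Egyptian curves without a bound on the number of summands, compare Spirito \cite{Spi}.

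\begin{proof}[Proof of Theorem~\ref{thm:small} (a)]
Suppose that $R^\times$ is infinite, and let $x\neq0$. As $R/xR$ is finite, $x$ divides the difference of two distinct units. Units are unit fractions, so $x\in E_2$.

Suppose that $R^\times$ is finite. The field $K$ is a global field, and the normalization of $R$ is a ring of $S$-integers $\O_{K,S}$, finite as an $R$-module. Its units congruent to $1$ modulo the conductor are units of $R$, so $\O_{K,S}^\times$ is finite. By the $S$-unit theorem, $S$ consists of a single place $v$. The product formula gives $|a|_v\geq1$ for all nonzero $a\in R$, so $|\cdot|_v\leq n$ on $E_n$. Since $|\cdot|_v$ is unbounded on $R$, no $E_n$ contains $R$.
\end{proof}

In dimension two the quotient $R/xR$ is infinite in general. Our substitute for finiteness is that a plane curve over $\F_q$ has $O(q)$ rational points, while about $q^2$ lines meet it only in such points. Such lines also supply the relations in Diem's index calculus algorithm \cite{Diem}. For a power $q$ of $p$, consider the Moore determinant
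\[
D_q:=\det\begin{pmatrix}1&s&t\\1&s^q&t^q\\1&s^{q^2}&t^{q^2}\end{pmatrix}\in\F_p[s,t].
\]
It is a signed sum of six distinct monomials. It vanishes when $t=as+b$ with $a,b\in\F_q$, so it is divisible by the product of all these $t-as-b$.

\begin{lemma}\label{lem:lines}
For every nonzero squarefree $f\in\F_p[s,t]$ there are a power $q$ of $p$ and two distinct divisors $P,Q$ of $D_q$ in $\F_p[s,t]$ such that $f\mid P-Q$.
\end{lemma}

\begin{proof}
We may assume that $e:=\deg f\geq1$. Implied constants depend only on $f$. The coefficient of $s^e$ in $f(s,as+b)$ is a nonzero polynomial $\ell(a)$. Call $(a,b)\in\F_q^2$ \emph{split} if $\ell(a)\neq0$ and all roots of $f(s,as+b)$ lie in $\F_q$. Consider the variety of all $(a,b,r_1,\dots,r_e)$ with
\[
\ell(a)\neq0,\qquad f(s,as+b)=\ell(a)(s-r_1)\cdots(s-r_e).
\]
Over $\overline{\F}_p$ it maps onto the open subset $\ell(a)\neq0$ of the $(a,b)$-plane, with at most $e!$ points in each fibre. So it has a geometrically irreducible component of dimension two, defined over some $\F_{q_0}$. By the Lang--Weil estimate \cite{LW}, this component has $q^2+O(q^{3/2})$ points over $\F_q$ when $q$ is a power of $q_0$. For large such $q$ there are therefore $\gg q^2$ split pairs. They fall into $\gg q^2/\log q$ orbits under $\operatorname{Gal}(\F_q/\F_p)$.

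To each union of these orbits we attach the product $P$ of the corresponding polynomials $t-as-b$. This gives at least $\exp(cq^2/\log q)$ distinct divisors of $D_q$ in $\F_p[s,t]$, with $c>0$ independent of $q$. Each has degree at most $q^2$, and its common zeros with $f$ all lie in $\F_q^2$.

Let $f_0$ be an irreducible factor of $f$, and let $L$ be the fraction field of $\F_p[s,t]/(f_0)$. Choose $u\in\{s,t\}$ which is nonconstant in $L$. The image of $P$ in $L$ is nonzero. Each of its zeros and poles is a pole of $s$ or $t$, or a zero of $u^q-u$. These form a set of $O(q)$ places, independent of $P$. The pole divisor of $P$ has degree $O(q^2)$, so $P$ has order $O(q^2)$ in absolute value at each place. An element of $L^\times$ is determined by its divisor up to $O(1)$ constant factors. Hence there are at most $\exp(O(q\log q))$ possible images of $P$ in $L$.

Since $f$ is squarefree, the polynomials $P$ occupy at most $\exp(O(q\log q))$ classes modulo $f$. For large $q$, two of them lie in the same class.
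\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small} (b)]
By~\eqref{eq:E}, the sums of unit fractions form a ring, so $R$ is Egyptian if and only if its generators are such sums. We must show that $R$ is then boundedly Egyptian. Let $p$ be the characteristic, choose a transcendence basis $s,t\in R$ of $K$ over $\F_p$, and choose $m$ with $s,t\in E_m$.

Let $x\in R$ be nonzero. Being algebraic over $\F_p(s,t)$, it divides a nonzero element of $\F_p[s,t]$. Thus $x\mid f^{q'}$ for some nonzero squarefree $f\in\F_p[s,t]$ and some power $q'$ of $p$. Take $q$, $P$ and $Q$ from Lemma~\ref{lem:lines}. The Frobenius map preserves $E_m$, and $D_q^{q'}$ is a signed sum of six terms $s^{p^i}t^{p^j}$. Hence $D_q^{q'}$ lies in $E_{6m^2}$, and so do its divisors $P^{q'}$ and $Q^{q'}$. Since $x$ divides $P^{q'}-Q^{q'}=(P-Q)^{q'}\neq0$, we conclude that $x\in E_{12m^2}$.
\end{proof}

In particular, every element of $\F_p[s^{\pm1},t^{\pm1}]$ is a sum of at most $12$ unit fractions. The next two examples show that both directions of the unit group criterion fail in dimension two.

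\begin{example}\label{ex:poly}
Let $A$ be a finitely generated domain. Every unit fraction of $A[t]$ has degree at most $0$ in $t$, so $t$ is not a sum of unit fractions (cf.~\cite{GLO,Eps}). Hence multiplication is not existentially definable in $A[t]$. This applies to $\Z[1/2][t]$ and $\F_p[s^{\pm1}][t]$, which have infinitely many units.
\end{example}

\begin{example}\label{ex:cluster}
Let $R=\F_p[x_1,\dots,x_5]\subseteq\F_p(s,t)$ be the cluster algebra of type $A_2$ \cite{FZ}, where
\[
x_1=s,\quad x_2=t,\quad x_3=\frac{1+t}{s},\quad x_4=\frac{1+s+t}{st},\quad x_5=\frac{1+s}{t}.
\]
With indices modulo $5$, we have $x_{i-1}x_{i+1}=1+x_i$. Now $x_4=1/s+1/t+1/(st)$, and by these relations, if $x_i$ is a sum of unit fractions then so are $x_{i-1}$ and $x_{i+1}$. By Theorem~\ref{thm:small} (b), multiplication is positive-existentially definable in $R$ with parameters. The relations also show that $R$ lies in the Laurent polynomial ring $\F_p[x_3^{\pm1},x_4^{\pm1}]$, so a unit of $R$ has the form $cx_3^ax_4^b$ with $c\in\F_p^\times$. It is a unit of $\F_p[s^{\pm1},t^{\pm1}]$ as well, which forces $a=b=0$. Thus $R^\times=\F_p^\times$.
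\end{example}

\section{Decidability and undecidability}\label{sec:dec}

We now prove Theorem~\ref{thm:dec}. The ring is fixed, together with a finite presentation in which the coefficients of~\eqref{eq:system} are written. We begin with the basic decidable case, following the method of \cite{L78}. For $\Z$, imaginary quadratic rings and $\F_q[t]$, the result goes back to \cite{B76,L78,Phe85}.

\begin{proposition}\label{prop:oneplace}
Let $A=\O_{K,S}$ be a ring of $S$-integers of a global field, with $\#S=1$. Then the divisibility problem over $A$ is decidable.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:lg} with $F=K$, and write $|\cdot|$ for the absolute value in $S$. We solve a slightly more general problem. The input is a finite set $\Sigma\subseteq V\times V$ such that $V$ is spanned by $1$ and the $f'$ with $(1,f')\in\Sigma$. The question is whether some $\xi\in K^n$ satisfies $f'(\xi)\in f(\xi)A$ for all $(f,f')\in\Sigma$. A system~\eqref{eq:system} takes this form once we add the pairs $(1,X_i)$.

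We use induction on $n$, the case $n=0$ being immediate. The spanning hypothesis survives restriction to an affine hyperplane. So we can decide whether there is a solution at which a given nonzero element of $V$ vanishes. Discard the pairs with $f'=0$. If a pair $(0,f')$ remains, then $f'$ vanishes at every solution and we are done. Otherwise $\Sigma$ is a system with $M(1)=V$.

We try to build a flag $V=V_n\supset\dots\supset V_0=K$. Given $V_k\ni1$ of dimension $k+1\geq2$, call $g\in V_k\setminus\{0\}$ \emph{critical} if $M(g)\cap V_k\neq Kg$. Critical elements are scalar multiples of first components of pairs, and $1$ is critical. If they do not span $V_k$, let $V_{k-1}$ be a hyperplane of $V_k$ containing them all.

\smallskip\noindent
\emph{Case 1: the critical elements span some $V_k$ with $k\geq1$.} Choose a basis $g_0,\dots,g_k$ of critical elements, and choose $g_i'\in(M(g_i)\cap V_k)\setminus Kg_i$. The space $M(g_i)$ is obtained from $g_i$ by taking linear combinations and applying pairs of $\Sigma$ finitely often. Clearing denominators at each step, we can rescale $g_i'$ effectively so that $g_i'(\xi)\in g_i(\xi)A$ for every solution $\xi$.

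Given a solution, choose $i$ with $|g_i(\xi)|$ maximal. This maximum is nonzero because $1\in V_k$. Expressing $g_i'$ in the basis, we obtain a computable bound, independent of $\xi$, for the absolute value of $a:=g_i'(\xi)/g_i(\xi)\in A$. There are only finitely many such $a$, and they can be listed, since they are the points of a lattice in a ball or the elements of a Riemann--Roch space. So every solution is a zero of one of finitely many nonzero polynomials $g_i'-ag_i$, and we finish by induction.

\smallskip\noindent
\emph{Case 2: the flag is completed.} In coordinates adapted to the flag, $\Sigma$ is increasing. Solutions at which some first component vanishes are handled by induction. Compute $G$, $\mathcal C$ and a finite set $T$ as in Proposition~\ref{prop:lg}. By that proposition, there is a solution at which no first component vanishes if and only if, for each $\qq\in T$, the open set
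\[
U_\qq:=\{\xi\in K^n\colon f(\xi)\neq0\text{ and }v_\qq(f(\xi))\leq v_\qq(f'(\xi))\text{ for all }(f,f')\in\Sigma\}
\]
is nonempty. If it is nonempty, it has a point at which no element of $G$ vanishes. Since Presburger arithmetic is decidable, it suffices to compute a Presburger definition of the set $\Lambda_k\subseteq\Z^{G_k}$ of vectors $(v_\qq(g(\xi)))_{g\in G_k}$, for $k=n$.

We do this by induction on $k$, starting from $\Lambda_0=\{0\}$. Let $\xi_1,\dots,\xi_{k-1}$ realize a vector of $\Lambda_{k-1}$, and write $g(\xi)=\xi_k+a_g$ for $g\in G$ of level $k$. Let integers $m_g$ be given, with maximum $m=m_{g_0}$. By the ultrametric inequality, there is $\xi_k\in K$ with $v_\qq(\xi_k+a_g)=m_g$ for all such $g$ if and only if
\begin{itemize}
\item $m_g=\min\{m,v_\qq(a_g-a_{g_0})\}$ for all $g\neq g_0$, and
\item the $a_g$ with $m_g=m$ occupy fewer than $\#(A/\qq)$ classes for the equivalence relation $v_\qq(a-a')>m$.
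\end{itemize}
These are Presburger conditions on the $m_g$ and the $v_\qq(a_g-a_{g'})$. By~\eqref{eq:diff}, the latter are coordinates of the given vector of $\Lambda_{k-1}$ plus known constants. This defines $\Lambda_k$.
\end{proof}

For undecidability we use the following theorem of Koymans and Pagano \cite[Theorem~1.1]{KP24}, which builds on \cite{Eis03} and was also obtained in \cite{ABHS25}.

\begin{theorem}\label{thm:KP}
Let $R$ be an infinite finitely generated ring. No algorithm decides whether a finite system of polynomial equations with coefficients in $R$ has a solution in $R$.
\end{theorem}

If $\mathfrak a=(a_1,\dots,a_r)$ is an ideal of $R$, then $g\mid g'$ holds in $R/\mathfrak a$ if and only if $g\mid g'+\sum a_iy_i$ for some $y_i\in R$. So undecidability of the divisibility problem passes from $R/\mathfrak a$ to $R$. Combining Theorems~\ref{thm:small} (a) and~\ref{thm:KP}, we obtain the first of two sources of undecidability.

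\begin{lemma}\label{lem:quot}
If a finitely generated ring has a quotient which is a one-dimensional domain with infinitely many units, then its divisibility problem is undecidable.\qed
\end{lemma}

The second source is the presence of nilpotent elements.

\begin{lemma}\label{lem:nil}
Let $R$ be a finitely generated ring of dimension one. Suppose that $R_\pp$ is not a field for some nonmaximal prime $\pp$. Then the divisibility problem over $R$ is undecidable.
\end{lemma}

\begin{proof}
The artinian local ring $R_\pp$ has a quotient of length two, and we may replace $R$ by its image in that quotient. Then $\pp^2=0$, and $\pp$ is a torsion-free module of rank one over the infinite domain $\bar R:=R/\pp$. Choose $\epsilon\in\pp\setminus\{0\}$ and $N\in R\setminus\pp$ with $N\pp\subseteq\epsilon R$. The annihilator of $\epsilon$ is $\pp$. Consider the formula
\[
\psi(a,x,y,z):\qquad\exists b\,\bigl(a\mid b\ \wedge\ a+\epsilon\mid b+\epsilon x\ \wedge\ a+\epsilon y\mid b+\epsilon z\bigr).
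\]
If $\bar z=\bar x\bar y$, then it holds for every $a$, with $b=ax$.

Conversely, suppose that it holds for some $a\notin\pp$, and write $b=aq$. Then
\[
a+\epsilon\mid\epsilon(x-q)\qquad\text{and}\qquad a+\epsilon y\mid\epsilon(z-qy).
\]
Both quotients lie in the prime $\pp$, so $\epsilon(x-q)$ and $\epsilon(z-qy)$ lie in $a\pp$. Hence $N\epsilon(z-xy)\in a\epsilon R$, which means that $\bar a$ divides $w:=\bar N(\bar z-\bar x\bar y)$ in $\bar R$.

Apply Lemma~\ref{lem:gap} to $\bar R$ with $C>3+h(\bar N)+c_0$, and lift the resulting set $J$ to $R$. Suppose that $\psi(u+j,x,y,z)$ holds for all $u\in\{x,y,z\}$ and $j\in J$. Let $H$ be the largest of the heights of $\bar x$, $\bar y$ and $\bar z$. If $w\neq0$, then
\[
C(H+1)\leq h(w)\leq3H+h(\bar N)+c_0,
\]
which is false. So this finite conjunction defines the relation $\bar z=\bar x\bar y$. Equality in $\bar R$ is defined by $\epsilon x=\epsilon y$. Polynomial systems over $\bar R$ thus translate effectively into systems~\eqref{eq:system} over $R$, and Theorem~\ref{thm:KP} applies.
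\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
If $\dim R\leq0$, then $R$ is finite and the theorem is clear.

Suppose that $\dim R\geq2$. We show that Lemma~\ref{lem:quot} applies, and for this we may assume that $R$ is a domain. In characteristic $p$, Noether normalization makes $R$ finite over a polynomial ring $\F_p[t_1,\dots,t_d]$ with $d\geq2$. The quotient by a prime lying over $(t_1t_2-1,t_3,\dots,t_d)$ is a finite extension of $\F_p[t_1^{\pm1}]$, as required. In characteristic $0$, the ring $R$ contains a transcendental element $t$. By Chevalley's constructibility theorem, $t\colon\operatorname{Spec}(R\otimes\Q)\to\mathbb A^1_\Q$ has cofinite image. Hence some homomorphism from $R$ to a number field sends $t$ to $1/m$ for an integer $m\geq2$. Its image is a one-dimensional domain in which $m$ is a unit of infinite order.

Suppose finally that $\dim R=1$, and let $\pp_1,\dots,\pp_r$ be the nonmaximal primes. A finitely generated $R$-module is finite if and only if its localizations at the $\pp_i$ vanish. If some $R_{\pp_i}$ is not a field, then the nilradical $\mathfrak n$ is infinite. So $R^\times\supseteq1+\mathfrak n$ is infinite, and the problem is undecidable by Lemma~\ref{lem:nil}.

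Assume then that every $R_{\pp_i}$ is a field. Let $A_i$ be the normalization of $R/\pp_i$, let $A:=\prod_iA_i$, and let $\pi\colon R\to A$ be the natural map. The $R$-module $A$ is finitely generated, and $\pi$ becomes an isomorphism at each $\pp_i$. So the kernel and cokernel of $\pi$ are finite, and both are killed by some $c\in R\setminus\bigcup_i\pp_i$. If $R^\times$ is infinite, then so is some $(R/\pp_i)^\times$, and the problem is undecidable by Lemma~\ref{lem:quot}.

It remains to prove decidability when $R^\times$ is finite. The ideal $I:=c\,\pi^{-1}(cA)$ contains $c^2$, so it has finite index, and $\pi(I)=c^2A$. Moreover $\pi$ is injective on $I$: if $\pi(cy)=0$, then $\pi(y)=0$, and so $cy=0$. Therefore
\begin{equation}\label{eq:fibre}
R\simeq(R/I)\times_{A/c^2A}A .
\end{equation}
In particular, the units of $A$ congruent to $1$ modulo $c^2$ embed in $R^\times$. They have finite index in $A^\times$, so each $A_i^\times$ is finite. By the $S$-unit theorem, Proposition~\ref{prop:oneplace} applies to every $A_i$.

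Write the divisibilities in~\eqref{eq:system} as equations $g_j'(\bx)=q_jg_j(\bx)$ with new unknowns $q_j$. Choose representatives $(\bx^0,\mathbf q^0)$ in $R$ for the finitely many solutions modulo $I$. By~\eqref{eq:fibre}, there is a solution in $R$ if and only if one of these representatives is congruent modulo $c^2$ to a solution in $A$. For a given representative, this says that the system
\[
c^2\mid x_\mu-x_\mu^0,\qquad f_i(\bx)=0,\qquad c^2g_j(\bx)\mid g_j'(\bx)-q_j^0g_j(\bx)\qquad(\text{all }\mu,i,j)
\]
is solvable in $A$, that is, in each of its factors. Proposition~\ref{prop:oneplace} decides this.
\end{proof}

\end{document}
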